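\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathcal E}}
\def\D{{\mathcal D}}
\def\CC{{\mathcal C}}
\def\<{\langle}
\def\>{\rangle}
\def\d{\partial}
\def\eps{\varepsilon}
\def\si{\sigma}
\DeclareMathOperator{\Av}{Av}
\numberwithin{equation}{section}

\begin{document}
\title[Split-step Fourier method over infinite time]{The split-step Fourier method for NLS over infinite time: uniform convergence and loss of order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fully discrete Lie--Trotter scheme for the defocusing Schr\"odinger equation on $\R^d$ with nonlinearity $|u|^{2\si}u$, for data of finite energy and variance. For every energy-subcritical power above the Strauss exponent, the error is $O(\tau^{1/2}+h)$ uniformly in time, with no filter and no CFL condition. If $d\ge3$, the scheme converges uniformly in time in the whole short range regime $\si>1/d$. For $\si<2/(d+2)$, however, the convergence has no positive order, even on small balls of data. On such balls this threshold is exact.
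\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the accuracy, on the whole half-line $t\ge0$, of the split-step Fourier method for
\begin{equation}\label{NLS}
i\d_tu+\frac12\Delta u=|u|^{2\si}u,\quad x\in\R^d,\quad u_{|t=0}=\phi,\qquad 0<\si<\frac2{(d-2)_+}.
\end{equation}
The data belong to the space $\Sigma$ defined by the norm
\[
\|\phi\|_\Sigma^2=\|\phi\|_{L^2}^2+\|\nabla\phi\|_{L^2}^2+\|x\phi\|_{L^2}^2.
\]
There is then a unique solution $u\in C(\R;\Sigma)$, and its mass and energy are constant \cite{Caz}. Let $S(t)=e^{i\frac t2\Delta}$. In the \emph{short range} case $\si>1/d$, there exists $u_+$ such that $u(t)-S(t)u_+\to0$ in $L^2$ \cite{GV,TY}, and even in $H^1$ \cite{BGTV}. This fails for $\si\le1/d$ \cite{Barab}. Scattering holds in $\Sigma$ for all data when $\si$ is at least the Strauss exponent
\[
\si_*=\frac{2-d+\sqrt{d^2+12d+4}}{4d}\in\Big(\frac1d,\frac2d\Big),
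\]
and for small data when $\si>\max(\frac1d,\frac2{d+2})$; see \cite{CW}.

We next define the scheme. For $h>0$, let $\Pi_h$ be the Fourier projector onto $[-\pi/h,\pi/h]^d$. Restriction to the grid $h\Z^d$ is unitary from $\Pi_hL^2$ onto $\ell^2(h\Z^d)$, where each point has weight $h^d$. Its inverse is the interpolation operator $I_h$. We also allow $h=0$, in which case $\Pi_0$ and $I_0$ are the identity. With $N(\tau)z=ze^{-i\tau|z|^{2\si}}$, the scheme is
\begin{equation}\label{scheme}
Z^0=\Pi_h\phi,\qquad Z^{n+1}=S(\tau)I_hN(\tau)Z^n.
\end{equation}
It conserves the $L^2$ norm. We measure its global error by
\[
\E_R(\tau,h)=\sup_{\|\phi\|_\Sigma\le R}\ \sup_{n\ge0}\|Z^n-u(n\tau)\|_{L^2(\R^d)},\qquad 0<\tau\le1,\quad0\le h\le1.
\]

On bounded time intervals, splitting methods were analyzed in \cite{BBD,Lu} for smooth data. Rough data were treated in \cite{Ignat,CK,CKK,ORS}, with a frequency filter which restores the Strichartz estimates in discrete time. Carles and Su \cite{CS} obtained the first estimate which is uniform in time. They proved the rate $\tau^{1/2}$ for the filtered scheme, without space discretization, when $d\le5$, $\si\ge2/d$ and $\si>1/2$. Their proof propagates a bound for the operator $J(t)=x+it\nabla$ along the scheme. They asked whether the range $\si_*<\si<2/d$ can be reached, and singled out the fully discrete case as the main open problem. Since then, Bal \cite{Bal} has proved uniform estimates for the linear equation with a potential, and Carles and Maierhofer \cite{CM} have computed scattering operators numerically through the lens transform.

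Our first result answers both questions from \cite{CS}, in every dimension.

\begin{theorem}\label{T1}
Let $d\ge1$, $\si_*<\si<\frac2{(d-2)_+}$ and $R>0$. There exists $C$ such that for all $\tau\in(0,1]$ and $h\in[0,1]$,
\[
\E_R(\tau,h)\le C(\tau^{1/2}+h).
\]
If $\|\phi\|_\Sigma\le R$ and $\tau^{1/2}+h\le1/C$, then $S(-n\tau)Z^n$ has a limit $Z_+$ in $L^2$ as $n\to\infty$, and $\|Z_+-u_+\|_{L^2}\le C(\tau^{1/2}+h)$.
\end{theorem}

Uniform convergence persists below the Strauss exponent, for data of any size.

\begin{theorem}\label{T2}
Let $d\ge3$ and $1/d<\si\le\si_*$.
\begin{enumerate}
\item For every $R>0$ there exist $C,c>0$ such that
\[
\E_R(\tau,h)\le C\,|\log(\tau^{1/2}+h)|^{-c}\quad\text{when }\tau^{1/2}+h\le1/2.
\]
\item If $\si\ge\frac2{d+2}$ and $R$ is small enough, there exist $C,c>0$ such that $\E_R(\tau,h)\le Ch^c$ when $0<\tau\le h^2\le1$.
\end{enumerate}
\end{theorem}

The logarithm in the first point cannot be replaced by a power.

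\begin{theorem}\label{T3}
Let $d\ge3$ and $0<\si<\frac2{d+2}$. For all $R>0$ and $\vartheta>0$ there exists $\tau_0>0$ such that
\[
\E_R(\tau,h)\ge\tau^\vartheta\quad\text{for all }\tau\in(0,\tau_0]\text{ and }h\in[0,1].
\]
\end{theorem}

Together, these results locate the threshold for small data.

\begin{corollary}
Let $d\ge3$ and $\frac1d<\si<\frac2{d-2}$. For every $R$, $\E_R(\tau,\tau^{1/2})\to0$ as $\tau\to0$. For small $R$, this quantity is $O(\tau^c)$ for some $c>0$ if and only if $\si\ge\frac2{d+2}$.
\end{corollary}

For instance, if $d=3$ and $1/3<\si<2/5$, every solution scatters in $L^2$ and the scheme converges uniformly in time, but more slowly than any power of the step.

\begin{remark}
The order in $h$ in Theorem~\ref{T1} is optimal, as the error at $n=0$ shows. A spectral Laplacian is the natural choice here. With finite differences, the discrete and exact \emph{linear} evolutions already become orthogonal as $t\to\infty$, by the Riemann--Lebesgue lemma.
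\end{remark}

\begin{remark}
We never apply $J$ to the numerical solution. Theorem~\ref{T1} uses instead the $L^{r'}\to L^r$ method of Strauss \cite{Strauss}, in the time integrated form of \cite{CW}. No filter is needed because the discrete Duhamel formula does not contain $S(0)$. Theorem~\ref{T2} combines the argument of Tsutsumi and Yajima \cite{TY} with a duality estimate going back to Glassey \cite{Glassey}, which requires only the mass of $Z^n$.
\end{remark}

\begin{remark}
For Theorem~\ref{T3}, we show that the error made in \emph{one} step can excite an exponential instability of two crossing waves. The instability comes from a resonant rectangle of frequencies, as in \cite{CKSTT}. We follow it by multiphase geometric optics \cite{CDS}, carried to high order in the manner of Grenier \cite{Grenier}. Supercritical scaling then makes the data small, as in \cite{CCT}. A different irregularity of mass-subcritical scattering, the failure of $C^{1+\beta}$ extensions to $L^2$, is due to Lee \cite{Lee}.
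\end{remark}

\subsection*{Organization of the paper}
Sections~\ref{s2} and \ref{s3} collect estimates for the exact and numerical solutions. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~\ref{s4}, \ref{s5} and \ref{s6}, respectively. Section~\ref{s7} lists what remains open.

\subsection*{General notations}
\begin{itemize}
\item $F(z)=|z|^{2\si}z$, $\<t\>=(1+|t|^2)^{1/2}$ and $\eps=\tau^{1/2}+h$.
\item $\|f\|_p$ is the norm of $L^p(\R^d)$. The norm of $L^p_h$ is
\[
\|f\|_{p,h}=\Big(h^d\sum_{x\in h\Z^d}|f(x)|^p\Big)^{1/p},
\]
and $\|f\|_{p,0}=\|f\|_p$.
\item For sequences indexed by time, $\|x\|_{\ell^p}=(\tau\sum_k|x_k|^p)^{1/p}$.
\item In Sections~\ref{s2}--\ref{s5}, $\|\phi\|_\Sigma\le R$. The constants $C,c>0$ and those implied by $\lesssim$ depend on $d$, $\si$ and $R$, and never on $\tau$, $h$ or time. We assume there that $\eps\le1$, since the error is always bounded by $2R$.
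\end{itemize}

\section{Preliminary estimates: the exact solution}\label{s2}

A pair $(q_1,r_1)$ is admissible if $q_1>2$ and $\frac2{q_1}=d(\frac12-\frac1{r_1})$. We refer to \cite{Caz} for the corresponding Strichartz estimates. Set
\[
r=2\si+2,\qquad\delta=\frac{d\si}{r}\in(0,1),\qquad q=\frac2\delta,\qquad\gamma=\frac{2\si}{1-\delta}.
\]
The pair $(q,r)$ is admissible, and
\[
\frac1{r'}=\frac{2\si+1}r,\quad\frac1{q'}=\frac1q+\frac{2\si}\gamma,\quad\gamma\delta>1\iff\si>\si_*,\quad\gamma<q\iff\si<\frac2d.
\]
We use three standard facts about $J$; see \cite{GV} or \cite[Chapter~7]{Caz}. First, $J(t)=S(t)xS(-t)$ and $|JF(u)|\lesssim|u|^{2\si}|Ju|$. Second,
\begin{equation}\label{GN}
\|f\|_p\lesssim t^{-\kappa}\|f\|_2^{1-\kappa}\|J(t)f\|_2^\kappa,\qquad\kappa=d\Big(\frac12-\frac1p\Big),
\end{equation}
for $0\le\kappa<1$, and also for $\kappa=1$ if $d\ge3$. Third,
\begin{equation}\label{pc}
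\frac d{dt}\Big(\frac12\|Ju\|_2^2+\frac{t^2}{\si+1}\|u\|_r^r\Big)=\frac{(2-d\si)t}{\si+1}\|u\|_r^r.
\end{equation}

\begin{lemma}\label{exact}
For $t\ge0$ and $T\ge1$,
\[
\|u(t)\|_{H^1}\lesssim1,\quad\|u(t)\|_r+\|S(t)\phi\|_r\lesssim\<t\>^{-\delta},\quad\|u\|^q_{L^q(0,T;W^{1,r})}\lesssim\int_0^T\<t\>^{-\gamma\delta}dt.
\]
\end{lemma}
\begin{proof}
The first bound follows from the conservation laws, and gives the second for $t\le1$. The free solution decays by \eqref{GN}. If $\si\ge2/d$, then $\|Ju\|_2\lesssim1$ by \eqref{pc}, and \eqref{GN} applies to $u$. If $\si<2/d$, \eqref{pc} and Gronwall's lemma give
\begin{equation}\label{growth}
\|Ju\|_2^2+t^2\|u\|_r^r\lesssim t^{2-d\si},\qquad t\ge1,
\end{equation}
which is the claimed decay. Finally, Strichartz estimates bound $u$ in $L^q(I;W^{1,r})$ on every interval $I$ where $\|u\|_{L^\gamma(I;L^r)}$ is small. The number of such intervals needed to cover $[0,T]$ is $O(\int_0^T\<t\>^{-\gamma\delta}dt)$.
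\end{proof}

The next lemma keeps track of the rate in the proof of \cite{TY}.

\begin{lemma}\label{rate}
If $1/d<\si<2/d$, then $\|u_+\|_{H^1}\lesssim1$ and, for $t,L\ge1$,
\[
\|u(t)-S(t)u_+\|_2\lesssim t^{-c},\qquad\|u_+\|_{L^2(|x|>L)}\lesssim L^{1-d\si}.
\]
\end{lemma}
\begin{proof}
Let $f(t)=e^{i|x|^2/2t}S(-t)u(t)$, and let $v(t)$ be its unitary Fourier transform. Then $u(t,x)=(it)^{-d/2}e^{i|x|^2/2t}v(t,x/t)$, so that
\[
i\d_tv+\frac1{2t^2}\Delta v=t^{-d\si}F(v).
\]
By \eqref{growth}, $\|xf\|_2=\|\nabla v\|_2\lesssim t^{1-d\si/2}$ and $\|v\|_r\lesssim1$. Since $\|v\|_2$ is constant, for $t'\ge t$ we have
\begin{align*}
\|v(t')-v(t)\|_2^2&=2\operatorname{Re}\<v(t)-v(t'),v(t)\>\\
&\lesssim\int_t^\infty\big(s^{-1-d\si/2}t^{1-d\si/2}+s^{-d\si}\big)ds\lesssim t^{1-d\si}.
\end{align*}
Thus $f(t)$ converges. Its limit is $u_+$, and $\|f(t)-u_+\|_2\lesssim t^{(1-d\si)/2}$. Taking $t=L^2$ gives the bound on $\{|x|>L\}$. It follows that
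\[
\|(e^{i|x|^2/2t}-1)u_+\|_2\lesssim L^2/t+L^{1-d\si},
\]
and the choice $L=t^{1/4}$ gives the rate of scattering. The $H^1$ bound is inherited from $u(t)$.
\end{proof}

For $d\ge3$, let $2^*=\frac{2d}{d-2}$, and let $(q_1,r_1)$ be the admissible pair with $\frac2{q_1}=\frac{\si(d-2)}2$. Then
\begin{equation}\label{q1}
\frac1{r_1'}=\frac1{r_1}+\frac{2\si}{2^*},\qquad1-\frac2{q_1}\le2\si\iff\si\ge\frac2{d+2}.
\end{equation}
The following small data estimate comes from \cite{CW,NO}.

\begin{lemma}\label{small}
Let $d\ge3$ and $\si\ge\frac2{d+2}$. If $R$ is small, then $\|u(t)\|_{2^*}\le C_{d,\si}R\<t\>^{-1}$.
\end{lemma}
\begin{proof}
The Strichartz estimates hold with the Lorentz norms $L^{q_1,2}$ and $L^{q_1',2}$ in time \cite{NO}. Let $Y(T)$ be the sum of $R$ and the norm of $Ju$ in $L^\infty L^2\cap L^{q_1,2}L^{r_1}$ on $[0,T]$. Conservation of energy and \eqref{GN} give $\|u(t)\|_{2^*}\le CY(T)\<t\>^{-1}$ on $[0,T]$. By \eqref{q1}, $\<t\>^{-2\si}$ belongs to weak $L^p$, where $\frac1p=1-\frac2{q_1}$. H\"older's inequality therefore yields $Y\le CR+CY^{2\si+1}$, with $C=C_{d,\si}$. We conclude by continuity in $T$.
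\end{proof}

The last lemma compares $u$ with a bounded approximate solution. It requires no smoothness of $u$ beyond $H^1$.

\begin{lemma}\label{ws}
Let $\si\le1/2$, and let $\tilde u$ be a smooth, rapidly decaying function such that $i\d_t\tilde u+\frac12\Delta\tilde u=F(\tilde u)+G$ and $|\tilde u|^{2\si}\le\Lambda$ on $[0,t]$. Then
\[
\|u(t)-\tilde u(t)\|_2\le e^{\Lambda t}\Big(\|u(0)-\tilde u(0)\|_2+\int_0^t\|G(s)\|_2ds\Big).
\]
\end{lemma}
\begin{proof}
We have $|\rho^{2\si}-1|\le|\rho-1|$ for $\rho\ge0$. Hence
\[
\big|\operatorname{Im}\big((F(z)-F(w))\overline{(z-w)}\big)\big|=\big||z|^{2\si}-|w|^{2\si}\big|\,|\operatorname{Im}(z\bar w)|\le|w|^{2\si}|z-w|^2.
\]
Differentiate $\|u-\tilde u\|_2^2$ and apply Gronwall's lemma.
\end{proof}

\section{Preliminary estimates: the numerical solution}\label{s3}

\subsection{Linear estimates}
For $h>0$, $S(t)I_h$ is the discrete convolution with the kernel
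\[
(2\pi)^{-d}\int_{[-\pi/h,\pi/h]^d}e^{i(x\cdot\xi-t|\xi|^2/2)}d\xi.
\]
This is a product of incomplete Fresnel integrals, so it is bounded by $C\min(h^{-d},|t|^{-d/2})$. Interpolation with the $L^2$ isometry gives, for all $h\ge0$,
\begin{equation}\label{disp}
\|S(t)I_hf\|_{p,h}\lesssim|t|^{-d(\frac12-\frac1p)}\|f\|_{p',h},\qquad2\le p\le\infty.
\end{equation}
We combine this with the discrete Hardy--Littlewood--Sobolev inequality:
\begin{equation}\label{HLS}
\Big\|\tau\sum_{k<n}\frac{x_k}{((n-k)\tau)^\delta}\Big\|_{\ell^p}\lesssim\|x\|_{\ell^{\tilde p}},\qquad\frac1\delta<p<\infty,\quad\frac1{\tilde p}=\frac1p+1-\delta.
\end{equation}
Note that $1-\delta=2\si/\gamma$, and that $\tilde p=q'$ when $p=q$. Define
\[
(\D f)^n=\tau\sum_{0\le k<n}S((n-k)\tau)I_hf^k.
\]

\begin{lemma}\label{L2}
We have $\|\D f\|_{\ell^\infty L^2}^2\lesssim\|f\|_{\ell^{q'}L^{r'}_h}^2+\tau\|f\|_{\ell^2L^2_h}^2$.
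\end{lemma}
\begin{proof}
Since $(\D f)^{k+1}=S(\tau)((\D f)^k+\tau I_hf^k)$,
\[
\|(\D f)^n\|_2^2\le2\tau\sum_{k<n}\|(\D f)^k\|_{r,h}\|f^k\|_{r',h}+\tau^2\sum_{k<n}\|f^k\|_{2,h}^2.
\]
By \eqref{disp} and \eqref{HLS}, $\|\D f\|_{\ell^qL^r_h}\lesssim\|f\|_{\ell^{q'}L^{r'}_h}$. The lemma follows.
\end{proof}

\begin{lemma}\label{gron}
Let $\frac1\delta<p<\infty$. Suppose that nonnegative numbers satisfy
\[
x_n\le y_n+\tau\sum_{k<n}\frac{V_kx_k}{((n-k)\tau)^\delta},\qquad0\le n\le n_1,
\]
and that $\|V\|_{\ell^{1/(1-\delta)}(k<n_1)}\le A$, where $A\ge2$. Then
\[
\|x\|_{\ell^p(n\le n_1)}\le\exp(A^C)\|y\|_{\ell^p(n\le n_1)}.
\]
\end{lemma}
\begin{proof}
Fix a small $\eta>0$. Divide $\{0,\dots,n_1\}$ into at most $1+(A/\eta)^{1/(1-\delta)}$ consecutive blocks, so that the norm of $V$ on each block, with its last point removed, is at most $\eta$. Let $X_j$ be the $\ell^p$ norm of $x$ on the first $j$ blocks. The sum involves only $k<n$, so \eqref{HLS} gives
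\[
X_j\le\|y\|_{\ell^p}+CAX_{j-1}+C\eta X_j.
\]
Choose $C\eta\le1/2$ and iterate.
\end{proof}

\subsection{The nonlinear step}
Write $N(\tau)z=z-i\tau F_\tau(z)$. Direct computation gives
\begin{equation}\label{Ft}
\begin{gathered}
|F_\tau(z)|\le\min(|z|^{2\si+1},2|z|/\tau),\qquad|F_\tau(z)-F(z)|\le\tau|z|^{4\si+1},\\
|F_\tau(z)-F_\tau(w)|\lesssim(|z|^{2\si}+|w|^{2\si})|z-w|.
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{Ft2}
\tau|F_\tau(z)-F_\tau(w)|\lesssim|z-w|\quad\text{if }\tau|w|^{2\si}\lesssim1.
\end{equation}
To see this, use the last inequality of \eqref{Ft} when $|z|\le2|w|$, and the first one otherwise.

\subsection{Consistency}
Fix $\chi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\le1$. Let $P$ be the Fourier multiplier $\chi(\eps\xi)$, which is used only in the proof. Since $\eps\ge h$, we have $\Pi_hP=P$. Set
\[
U=Pu,\qquad U^k=U(k\tau),\qquad e^k=Z^k-U^k.
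\]
By Duhamel's formula,
\[
U^{k+1}=S(\tau)(U^k-i\tau g^k),\qquad g^k=\frac1\tau\int_0^\tau S(-s)PF(u(k\tau+s))ds.
\]
Therefore
\begin{equation}\label{err}
e^n=S(n\tau)e^0-i(\D f)^n-i(\D\rho)^n,
\end{equation}
where $f^k=F_\tau(Z^k)-F_\tau(U^k)$ and $\rho^k=F_\tau(U^k)-g^k$. Finally, let
\[
b_k=\<k\tau\>^{-\delta},\qquad m(t)=\|u(t)\|_{W^{1,r}},\qquad m_k=\frac1\tau\int_{k\tau}^{(k+1)\tau}m(t)dt.
\]

For $0\le s\le\tau\le\eps^2$, the kernel $K_s$ of $S(-s)P$ has integral $1$ and satisfies
\[
|K_s(y)|\lesssim\omega(y):=\eps^{-d}\<y/\eps\>^{-d-r-1}.
\]
For $0<h\le\eps$, $\sup_zh^d\sum_{x\in h\Z^d}\omega(x-z)\lesssim1$. Hence, for $1\le p\le\infty$,
\begin{equation}\label{samp}
\|\omega*|v|\|_{p,h}\lesssim\|v\|_p.
\end{equation}
The same kernel bound holds for a wider cutoff equal to $1$ on the support of $\chi$. So if $v$ has spectrum in $\{|\xi|\le2/\eps\}$, then $\|S(-s)v\|_{p,h}\lesssim\|v\|_p$ for $0\le s\le\tau$. In particular $\|U^k\|_{r,h}\lesssim b_k$. Bernstein's inequality also gives
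\begin{equation}\label{Uinf}
\tau\|U^k\|_\infty^{2\si}\lesssim\eps^{2-2\delta}\le1.
\end{equation}

\begin{lemma}\label{cons}
We have
\[
\|\rho^k\|_{r',h}\lesssim b_k^{2\si}\min(\eps m_k,b_k),\qquad\|\rho^k\|_{r,h}\lesssim\eps^{-1}m_k.
\]
\end{lemma}
\begin{proof}
By \eqref{Ft} and \eqref{samp}, both $F_\tau(U^k)$ and $g^k$ are $O(b_k^{2\si+1})$ in $L^{r'}_h$.

Next, $\|F(u)\|_{W^{1,r'}}\lesssim\|u\|_r^{2\si}m\lesssim m$. Bernstein's inequality on dyadic blocks gives
\begin{equation}\label{PF}
\|PF(u(t))\|_r\lesssim\sum_{1\le2^j\lesssim1/\eps}2^{j(2\delta-1)}m(t)\lesssim\eps^{-1}m(t).
\end{equation}
The equation now yields $\|\d_tU\|_r\lesssim\eps^{-1}m$. For $k\tau\le t\le(k+1)\tau$ we deduce
\begin{equation}\label{osc}
\|U(t)-U^k\|_r\lesssim\eps m_k,\qquad\|U^k\|_{W^{1,r}}\lesssim m_k.
\end{equation}
The second bound follows from the first by Bernstein's inequality and averaging in $t$. By the Gagliardo--Nirenberg inequality,
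\begin{equation}\label{FU}
\|F(U^k)\|_{r,h}\lesssim\|U^k\|_{(2\si+1)r}^{2\si+1}\lesssim\|U^k\|_r^{2\si+1-\delta}\|\nabla^2U^k\|_r^\delta\lesssim\eps^{-1}m_k.
\end{equation}
The bound for $\|\rho^k\|_{r,h}$ follows from \eqref{PF} and \eqref{FU}. We also obtain
\[
\|F_\tau(U^k)-F(U^k)\|_{r',h}\le\tau\|U^k\|_{r,h}^{2\si}\|F(U^k)\|_{r,h}\lesssim\eps b_k^{2\si}m_k.
\]

It remains to estimate
\[
g^k(x)-F(U^k(x))=\frac1\tau\int_{k\tau}^{(k+1)\tau}\!\!\int K_{t-k\tau}(y)\big(F(u(t,x-y))-F(U^k(x))\big)dy\,dt.
\]
Let $\|\cdot\|_*$ be the $L^r$ norm in $(x,y)$, for the measure of $L^r_h$ in $x$ and $\omega(y)dy$ in $y$. By \eqref{samp}, $\|v(x-y)\|_*\lesssim\|v\|_r$. Jensen's and H\"older's inequalities give
\[
\|g^k-F(U^k)\|_{r',h}\lesssim\frac{b_k^{2\si}}\tau\int_{k\tau}^{(k+1)\tau}\|u(t,x-y)-U^k(x)\|_*dt.
\]
By \eqref{osc},
\[
\|(u(t)-U^k)(x-y)\|_*\lesssim\|u(t)-Pu(t)\|_r+\eps m_k\lesssim\eps(m(t)+m_k).
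\]
For each $y$, $\|U^k(\cdot-y)-U^k\|_{r,h}\lesssim|y|\,\|\nabla U^k\|_r$, and $\int|y|^r\omega\,dy\lesssim\eps^r$. Thus $\|U^k(x-y)-U^k(x)\|_*\lesssim\eps m_k$, which completes the proof.
\end{proof}

\begin{lemma}\label{init}
We have $\|e^0\|_2\lesssim\eps$, $\|S(n\tau)e^0\|_{r,h}\lesssim b_n$ and $\|S(n\tau)e^0\|_{\ell^qL^r_h}\lesssim\eps$.
\end{lemma}
\begin{proof}
Here $e^0=\Pi_h(1-P)\phi$, so the first bound is clear. The $L^r$ boundedness of the multiplier of a cube and the Plancherel--P\'olya inequality give $\|\Pi_hv\|_{r,h}\lesssim\|v\|_r$. The second bound then follows from Lemma~\ref{exact}.

Decompose $(1-P)\phi$ into dyadic pieces $\phi_\Lambda$ with frequencies $|\xi|\sim\Lambda\ge1/\eps$. Let $G(t)=S(t)\phi_\Lambda$ and $\tau'=\min(\tau,\Lambda^{-2})$. Integration over the disjoint intervals $[n\tau,n\tau+\tau']$ and Strichartz estimates give
\[
\tau'\sum_n\|G(n\tau)\|_r^q\lesssim\|G\|_{L^qL^r}^q+\|\tau'\d_tG\|_{L^qL^r}^q\lesssim\|\phi_\Lambda\|_2^q\lesssim\Lambda^{-q}.
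\]
Since $\tau/\tau'\le(\eps\Lambda)^2$, we get $\|G\|_{\ell^qL^r}\lesssim(\eps\Lambda)^\delta\Lambda^{-1}$. The sum over $\Lambda$ is $O(\eps)$, because $\delta<1$.
\end{proof}

\section{$L^2$ convergence above the Strauss exponent}\label{s4}

We prove Theorem~\ref{T1} together with the following finite time estimate.

\begin{proposition}\label{finite}
If $\si\le\si_*$ and $T\ge2$, then
\[
\sup_{n\tau\le T}\|Z^n-u(n\tau)\|_2\le\eps\exp(T^C).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T1} and Proposition~\ref{finite}]
Take $T=\infty$ if $\si>\si_*$. All sequence norms below are restricted to $k\tau\le T$. Set
\[
M=2+\|b\|_{\ell^\gamma}+\|(m_k)\|_{\ell^q}.
\]
By Lemma~\ref{exact}, $M\lesssim1$ if $\si>\si_*$, and $M\le T^C$ otherwise. By conservation of mass, we may assume that $\eps$ is small in the first case. In the second case we may assume that $\eps\le\exp(-T^{C'})$, with $C'$ as large as we wish.

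\emph{Step 1: the forcing term.} Let $x_n=\|e^n\|_{r,h}$. By \eqref{Ft},
\[
\|f^k\|_{r',h}\lesssim(b_k^{2\si}+x_k^{2\si})x_k.
\]
By \eqref{err} and \eqref{disp}, the $x_n$ are finite and satisfy the inequality of Lemma~\ref{gron}, with
\[
V_k=C(b_k^{2\si}+x_k^{2\si}),\qquad y_n=\|S(n\tau)e^0\|_{r,h}+C\tau\sum_{k<n}\frac{\|\rho^k\|_{r',h}}{((n-k)\tau)^\delta}.
\]
Lemmas~\ref{cons} and \ref{init}, with \eqref{HLS}, give
\begin{equation}\label{rho}
\|\rho\|_{\ell^{q'}L^{r'}_h}+\|y\|_{\ell^q}\le\eps M^C.
\end{equation}
If $\si>\si_*$, the same results give
\[
\|y\|_{\ell^p}\lesssim(1+\|b\|_{\ell^\gamma}^{2\si})\|b\|_{\ell^p}\lesssim_p1\quad\text{for every }p\in(1/\delta,\infty).
\]
This open interval contains $\gamma$. Interpolation with \eqref{rho} then yields $\|y\|_{\ell^\gamma}\lesssim\eps^c$.

\emph{Step 2: stability.} We show by induction on $n$ that $\|x\|_{\ell^\gamma(k<n)}\le1$. If this holds, then $\|V\|_{\ell^{1/(1-\delta)}(k<n)}\le M^C$, and Lemma~\ref{gron} applies up to the index $n$.

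If $\si>\si_*$, we take $p=\gamma$ and obtain $\|x\|_{\ell^\gamma(k\le n)}\lesssim\eps^c$. If $\si\le\si_*$, then $\gamma<q$. We take $p=q$ and obtain
\[
\|x\|_{\ell^\gamma(k\le n)}\le T^C\|x\|_{\ell^q(k\le n)}\le\eps\exp(T^C).
\]
In both cases the result is at most $1$, which closes the induction. Lemma~\ref{gron} with $p=q$, and H\"older's inequality, now give
\begin{equation}\label{xq}
\|x\|_{\ell^q}+\|f\|_{\ell^{q'}L^{r'}_h}\le\eps\exp(M^C).
\end{equation}

\emph{Step 3: the $L^2$ norm.} By \eqref{Ft2} and \eqref{Uinf}, $\tau|f^k|\lesssim|e^k|$ pointwise. Hence
\[
\tau\|f\|_{\ell^2L^2_h}^2\lesssim\|f\|_{\ell^{q'}L^{r'}_h}\|x\|_{\ell^q}.
\]
By Lemma~\ref{cons} and \eqref{rho},
\[
\tau\|\rho\|_{\ell^2L^2_h}^2\le\tau\|\rho\|_{\ell^{q'}L^{r'}_h}\|\rho\|_{\ell^qL^r_h}\le\tau M^C\le\eps^2M^C.
\]
Lemma~\ref{L2}, \eqref{err}, \eqref{rho} and \eqref{xq} give $\|e\|_{\ell^\infty L^2}\le\eps\exp(M^C)$. Since $\|u-Pu\|_2\lesssim\eps$, both error estimates follow.

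\emph{Step 4: scattering.} Let $\si>\si_*$ and let $\eps$ be small. We have shown that $Z\in\ell^\gamma L^r_h\cap\ell^qL^r_h$. By \eqref{Ft}, $F_\tau(Z)\in\ell^{q'}L^{r'}_h$ and $\tau|F_\tau(Z)|\le2|Z|$. Applying Lemma~\ref{L2} to the sequence $F_\tau(Z^k)\mathbf1_{k\ge n}$, we find
\[
\sup_{n'\ge n}\|S(-n'\tau)Z^{n'}-S(-n\tau)Z^n\|_2\longrightarrow0\quad\text{as }n\to\infty.
\]
So $Z_+$ exists, and we pass to the limit in the error estimate.
\end{proof}

\section{$L^2$ convergence below the Strauss exponent}\label{s5}

In this section $d\ge3$ and $1/d<\si\le\si_*$. In particular $\si\le1/2$. We first show that the error after time $T$ is controlled by the error up to time $T$.

\begin{proposition}\label{tail}
For $T\ge2$,
\[
\sup_{n\ge0}\|Z^n-u(n\tau)\|_2\lesssim\sup_{n\tau\le T}\|Z^n-u(n\tau)\|_2+\eps+T^{-c}.
\]
\end{proposition}
\begin{proof}
Let $g=P(\mathbf1_{|x|<L}u_+)$, with $L\ge1$, and let $\frac1p=\frac12-\si$. Lemma~\ref{rate} and \eqref{samp} give
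\begin{equation}\label{test}
\|u(t)-S(t)g\|_2\lesssim t^{-c}+L^{1-d\si}+\eps\quad(t\ge1),\qquad\|g\|_{p',h}\lesssim L^{d\si}.
\end{equation}
Set $a_k=\<Z^k,S(k\tau)g\>$. Since $g\in\Pi_hL^2$, the increment $a_{k+1}-a_k$ is the scalar product in $L^2_h$ of $-i\tau F_\tau(Z^k)$ with $S(k\tau)g$. By \eqref{Ft}, \eqref{disp} and conservation of mass,
\[
|a_{k+1}-a_k|\le\tau\|Z^k\|_2^{2\si+1}\|S(k\tau)g\|_{p,h}\lesssim\tau(k\tau)^{-d\si}L^{d\si}.
\]
Choose $n_0$ with $T-1\le n_0\tau\le T$. The norms of $Z^n$ and $S(n\tau)g$ do not depend on $n$. Hence, for $n\ge n_0$,
\[
\|Z^n-S(n\tau)g\|_2^2\le\|Z^{n_0}-S(n_0\tau)g\|_2^2+CL^{d\si}T^{1-d\si}.
\]
Take $L^{d\si}=T^{(d\si-1)/2}$, and use \eqref{test} at the times $n_0\tau$ and $n\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We may assume that $\eps$ is small. For the first point, combine Propositions~\ref{finite} and \ref{tail}, choosing $T$ such that $\exp(T^C)=\eps^{-1/2}$.

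For the second point, it suffices to prove
\begin{equation}\label{poly}
\sup_{n\tau\le T}\|e^n\|_2\le\eps T^C\quad\text{for }T\ge2,
\end{equation}
and to choose $T^C=\eps^{-1/2}$ in Proposition~\ref{tail}. Again we may assume that $\eps\le T^{-C'}$, with $C'$ large.

Since $\tau\le h^2$, the kernel of $S(t)I_h$ is $O((\tau+|t|)^{-d/2})$ for all $t$. As in \cite{IZ,Ignat}, the $TT^*$ argument and the Christ--Kiselev lemma \cite{ChK} give the discrete Strichartz estimates for $S(n\tau)$ and $\D$, between any two admissible pairs.

Let $n_j$ be the least integer such that $n_j\tau\ge2^j-1$. Let $X_j(n)$ be the norm of $(e^k)_{n_j\le k\le n}$ in
\[
\ell^\infty L^2\cap\ell^qL^r_h\cap\ell^{q_1}L^{r_1}_h,
\]
with $X_j(n_j-1)=0$. We have $|f^k|\lesssim|U^k|^{2\si}|e^k|+|e^k|^{2\si+1}$.

We estimate the first term in $\ell^{q_1'}L^{r_1'}_h$. By Lemma~\ref{small}, $\|U^k\|_{2^*,h}\le C_{d,\si}R\,2^{-j}$ for $n_j\le k\le n_{j+1}$. This block has length $O(2^j)$, and \eqref{q1} applies. We estimate the second term in $\ell^{q'}L^{r'}_h$, using $\gamma<q$. Together with \eqref{rho}, this gives, for $n_j\le n\le n_{j+1}$ and $n\tau\le T$,
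\[
X_j(n)\le C_1\|e^{n_j}\|_2+\eps T^C+\big(C_1R^{2\si}+T^CX_j(n-1)^{2\si}\big)X_j(n-1),
\]
where $C_1=C_1(d,\si)\ge1$.

Take $R$ so small that $C_1R^{2\si}\le1/4$. Induction on $n$ gives
\[
X_j(n)\le2C_1\|e^{n_j}\|_2+2\eps T^C,
\]
provided the right hand side is at most $(4T^C)^{-1/2\si}$. There are $O(\log T)$ blocks, so these bounds stay below $\eps T^{C''}$, with $C''$ independent of $C'$. The proviso therefore holds if $C'$ is large enough, and \eqref{poly} follows.
\end{proof}

\section{Loss of order}\label{s6}

In this section $d\ge3$ and $0<\si<\frac2{d+2}$. We write $u^\phi$ for the solution with datum $\phi$. The essential feature of the next statement is that $C_0$ does not depend on $K$.

\begin{proposition}\label{unstable}
There exists $C_0=C_0(d,\si)>0$ with the following property. Let $K\ge4$, let $\mu>0$ be small enough in terms of $K$, and let $\tau=\mu^K$ and $0\le h\le\mu$. Then there exist $\phi_1,\phi_2\in\Sigma$ and $n\ge0$ such that
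\begin{gather*}
\|\phi_1\|_\Sigma+\|\phi_2\|_\Sigma\le\mu^{-C_0},\qquad\Pi_h\phi_2=S(\tau)I_hN(\tau)\Pi_h\phi_1,\\
\|u^{\phi_2}(n\tau)-u^{\phi_1}((n+1)\tau)\|_2\ge\mu^{C_0}.
\end{gather*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T3}]
The numerical solution issued from $\phi_2$ is the one issued from $\phi_1$, shifted by one step. So the error is at least $\mu^{C_0}/2$ for one of these two data.

The scaling $\phi\mapsto\lambda^{-1/\si}\phi(\cdot/\lambda)$ preserves the equation, and preserves the scheme if $(\tau,h)$ is changed to $(\lambda^2\tau,\lambda h)$. Set $s_c=\frac1\si-\frac d2$, so that $s_c>1$. For $\lambda\ge1$, the scaling multiplies $L^2$ norms by $\lambda^{-s_c}$, and $\Sigma$ norms by at most $\lambda^{1-s_c}$.

Take $\lambda=\mu^{-p}$, with $p=1+C_0/(s_c-1)$. The rescaled data have norm at most $\mu^{s_c-1}$, which is less than $R$ for small $\mu$. Every $h'\in[0,1]$ can be written as $\lambda h$ with $h\le\mu$. Therefore
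\[
\E_R(\mu^{K-2p},h')\ge\tfrac12\mu^{C_0+ps_c}.
\]
It remains to choose $K$ such that $\vartheta(K-2p)>C_0+ps_c$.
\end{proof}

The rest of the section proves Proposition~\ref{unstable}. Constants other than $C_0$ may depend on $K$, but not on $\mu$ or $h$.

\subsection{Profiles}
Fix a smooth function $a:\R^d\to(0,1]$, equal to $1$ for $|X|\le1$ and to $e^{-|X|}$ for $|X|\ge2$. Set $\alpha=a^{2\si}$. All derivatives of $\alpha$ and of $\nabla\log a$ are bounded.

A \emph{profile} is a smooth function $W(s,\theta,X,y)$, where
\[
s\ge0,\qquad\theta\in\R/4\pi\Z,\qquad X\in\R^d,\qquad y\in(\R/2\pi\Z)^2.
\]
We call it \emph{flat} if it does not depend on $y_2$. With a real number $\eta$ chosen below, we define
\[
[W](t,x)=\mu^{1/2\si}a(\mu^2x)\,W\big(\mu t,\,t,\,\mu^2x,\,x_1,\,(1+\eta\mu)x_2\big).
\]
Then $F([W])=[\mu\alpha F(W)]$ and $\Delta[W]=[\Delta_\mu W]$, where
\[
\Delta_\mu=\Delta_y+2\eta\mu\d_{y_2}^2+\mu^2D_\mu.
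\]
Here $D_\mu$ is a real differential operator in $(X,y)$ which is polynomial in $\mu$. Its coefficients depend only on $X$, and are bounded with all their derivatives. Hence
\[
\Big(i\d_t+\frac12\Delta\Big)[W]-F([W])=[\mathcal R(W)],
\]
where $\mathcal A=i\d_\theta+\frac12\Delta_y$ and
\[
\mathcal R(W)=\mathcal AW+\mu\big(i\d_sW+\eta\d_{y_2}^2W-\alpha F(W)\big)+\tfrac12\mu^2D_\mu W.
\]
The kernel of $\mathcal A$ is spanned by the modes $E_k=e^{i(k\cdot y-|k|^2\theta/2)}$, $k\in\Z^2$. Let $\P$ be the orthogonal projector onto this kernel. The other eigenvalues of $\mathcal A$ are nonzero elements of $\frac12\Z$. So $\mathcal A^{-1}(1-\P)$ is bounded on all Sobolev spaces in $(\theta,y)$.

\subsection{Two crossing waves}
Let $(\mathbf e_1,\mathbf e_2)$ be the standard basis of $\Z^2$, and let $\Av$ denote the mean in $y_1$. For $0<\beta<1/2$, set
\[
\psi=e^{iy_1}+\beta e^{-iy_1},\qquad A_0=(\si+1)|\psi|^{2\si},\qquad B_0=\si|\psi|^{2\si-2}\psi^2.
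\]
Since $\overline{\psi(y_1)}=\psi(-y_1)$, the Fourier coefficients of $F(\psi)$, $A_0$ and $B_0$ are real. As $\beta\to0$,
\[
\Av(B_0)=\si(\si+1)\beta+O(\beta^2),\qquad\Av(B_0e^{-2iy_1})=\si+O(\beta).
\]
We fix $\beta$ so small that both numbers are positive, and we set
\begin{gather*}
\nu=\Av(B_0),\qquad\Omega_+=\Av(F(\psi)e^{-iy_1}),\qquad\Omega_-=\beta^{-1}\Av(F(\psi)e^{iy_1}),\\
\Omega=\tfrac12(\Omega_++\Omega_-),\qquad\eta=\Omega-\Av(A_0).
\end{gather*}
The flat profile
\[
V_0=e^{-i\alpha\Omega_+s}E_{\mathbf e_1}+\beta e^{-i\alpha\Omega_-s}E_{-\mathbf e_1}
\]
equals $e^{-i\theta/2-i\alpha\Omega s}$ times a translate of $\psi$. It therefore satisfies
\[
\mathcal AV_0=0,\qquad i\d_sV_0=\alpha\P F(V_0),\qquad\tfrac12\le|V_0|\le\tfrac32.
\]
In particular $F$ is smooth near the range of $V_0$. For $w=\P w=\sum_kw^{(k)}E_k$, the linearized operator is
\[
\mathcal Lw=i\d_sw+\eta\d_{y_2}^2w-\alpha\P\big(F_z(V_0)w+F_{\bar z}(V_0)\bar w\big).
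\]

The function $F_z(V_0)$ is real, flat and independent of $\theta$. So it couples only the modes $(k_1,k_2)$ and $(-k_1,k_2)$, in a Hermitian way. The function $e^{i\theta}F_{\bar z}(V_0)$ is flat and independent of $\theta$. So $F_{\bar z}(V_0)$ couples $k$ and $k'$ only when $k_2'=-k_2$ and $|k|^2+|k'|^2=2$. This forces $k,k'\in\{\pm\mathbf e_1\}$ or $k=-k'=\pm\mathbf e_2$. For each $X$, the equation $\mathcal Lw=0$ thus splits into blocks of three kinds.

\begin{itemize}
\item On the modes $(\pm k_1,k_2)$ with $|k|\ne1$, the flow is unitary.
\item On the modes $\pm\mathbf e_1$, we have the linearization of $i\d_sV=\alpha\P F(V)$ for two waves. By the computation above, the two moduli are constant and the two phases are linear in $s$. The propagator is therefore $O(1+|s-s'|)$.
\item On the modes $\pm\mathbf e_2$, the functions $c_\pm=e^{i\alpha\Omega s}w^{(\pm\mathbf e_2)}$ solve
\[
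i\d_sc_\pm=(1-\alpha)\eta c_\pm+\alpha\nu\overline{c_\mp}.
\]
The propagator has norm at most $e^{\nu|s-s'|}$. For $|X|\le1$,
\begin{equation}\label{hyp}
\d_s(c_+-i\overline{c_-})=\nu(c_+-i\overline{c_-}),\qquad\d_s(c_++i\overline{c_-})=-\nu(c_++i\overline{c_-}).
\end{equation}
\end{itemize}

For $\kappa\ge0$, let $\CC_\kappa$ be the class of profiles each of whose derivatives is bounded by $C\<s\>^Ce^{\kappa\nu s}$, with $C$ depending on the derivative. These classes are stable under $\P$ and $\mathcal A^{-1}(1-\P)$, and $\CC_\kappa\CC_{\kappa'}\subset\CC_{\kappa+\kappa'}$. The profile $V_0$ and all derivatives of $F$ at $V_0$ belong to $\CC_0$.

\begin{lemma}\label{ode}
Let $f=\P f\in\CC_\kappa$. Let $w=\P w$ solve $\mathcal Lw=f$, with $w_{|s=0}$ bounded together with all its derivatives.
\begin{enumerate}
\item The part of $w$ carried by the modes $k\ne\pm\mathbf e_2$ is in $\CC_\kappa$. If $\kappa\ge1$, then $w\in\CC_\kappa$.
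\item Suppose that $\kappa=0$ and that $f^{(\pm\mathbf e_2)}$ are supported in $X\in Q$, where $Q\subset\{|X|<1\}$ is compact. Then the initial values of $w^{(\pm\mathbf e_2)}$ can be chosen, with support in $Q$, so that $w\in\CC_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Duhamel's formula in each block. Derivatives in $(\theta,y)$ are controlled because $|k|$ is constant on a block. A derivative in $X$ solves the same equation, with a source made of lower derivatives times powers of $s$. Derivatives in $s$ are read from the equation. For the second point, solve the inhomogeneous form of the first equation in \eqref{hyp} by integrating from $s=+\infty$, and the second one with zero initial value.
\end{proof}

\subsection{Formal solutions}
We now treat $\mu$ and $\tau$ as independent indeterminates. A \emph{formal solution} is a series
\[
W=\sum_{j,l\ge0}\mu^j\tau^lW_{jl},\qquad W_{00}=V_0,
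\]
such that $\mathcal R(W)=0$ when $F$ is replaced by its Taylor series at $V_0$.

The coefficient of $\mu^j\tau^l$ in $(1-\P)\mathcal R(W)$ determines $(1-\P)W_{jl}$ from the $W_{j'l'}$ with $j'<j$ and $l'\le l$. For $(j,l)\ne(0,0)$, the coefficient of $\mu^{j+1}\tau^l$ in $\P\mathcal R(W)$ gives an equation
\begin{equation}\label{rec}
\mathcal L\P W_{jl}=f_{jl}.
\end{equation}
Here $f_{jl}$ involves only $(1-\P)W_{jl}$ and the other $W_{j'l'}$ with $j'\le j$ and $l'\le l$. Both $(1-\P)W_{jl}$ and $f_{jl}$ are built from products of derivatives of these profiles and their conjugates. The coefficients are flat and in $\CC_0$, and in each product the indices $l'$ add up to $l$.

Restriction to $\theta=0$ identifies $\ker\mathcal A$ with the functions of $y$. So a formal solution can be given any trace at $s=\theta=0$ with the correct leading term. The terms with $l\le l_0$ are determined by the corresponding terms of the trace.

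\emph{The background.} Fix a real $\chi_0\in C_c^\infty(\{|X|<1\})$, not identically zero. We build a formal solution $V=\sum\mu^jV_j$, independent of $\tau$, with all $V_j\in\CC_0$. First we impose
\[
\P V_{1|s=0}=\chi_0(X)E_{(2,1)}.
\]
The source in \eqref{rec} and $(1-\P)V_1$ are flat. Hence $V_1$ is the sum of a flat profile and a combination of $E_{(2,1)}$ and $E_{(-2,1)}$, and $V_1\in\CC_0$. For $j\ge2$, we let $\P V_{j|s=0}$ have only $\pm\mathbf e_2$ components, chosen by Lemma~\ref{ode}(2). This is possible because, by induction, each $V_j$ is flat outside the support of $\chi_0$.

\emph{One exact step and one numerical step.} Let $\widetilde V$ be the Taylor series in $\tau$ of $V(s+\mu\tau,\theta+\tau,X,y)$. It is a formal solution whose coefficients all lie in $\CC_0$. Let $W$ be the formal solution whose trace is the expansion of
\[
e^{i\tau\Delta_\mu/2}\big(Ve^{-i\tau\mu\alpha|V|^{2\si}}\big)\big|_{s=\theta=0}.
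\]

\begin{lemma}\label{seed}
We have $W_{jl}=\widetilde V_{jl}$ for $l\le1$, and $W_{jl}\in\CC_{l/2}$ for all $j,l$. The profiles $w_j=W_{j2}-\widetilde V_{j2}$ satisfy $w_0=0$, $w_1\in\CC_0$ and $w_2-e^{\nu s}w_*\in\CC_0$, where
\[
w_*=e^{-i\Omega s}\chi_0(X)(p_+E_{\mathbf e_2}+p_-E_{-\mathbf e_2})
\]
and $p_\pm$ are nonzero constants.
\end{lemma}
\begin{proof}
The Taylor series of $S(\tau)N(\tau)\phi$ and $u^\phi(\tau)$ agree to first order in $\tau$. Their coefficients of $\tau^2$ differ by
\[
\tfrac14\big(\Delta F(\phi)-F_z(\phi)\Delta\phi+F_{\bar z}(\phi)\Delta\bar\phi\big).
\]
We may replace $\Delta$ by $\Delta+1$ here, because $F=zF_z-\bar zF_{\bar z}$. The same algebra applies to profiles. Thus $W_{jl}=\widetilde V_{jl}$ for $l\le1$. For $l\ge2$, Lemma~\ref{ode}(1) and induction give $W_{jl}\in\CC_{l/2}$.

The terms of order $\tau$ agree, so $w=\sum\mu^jw_j$ solves the equation $\mathcal R=0$ linearized at $V$. Its trace at $s=\theta=0$ is that of
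\begin{equation}\label{trace}
\frac\mu4\Big((\Delta_\mu+1)(\alpha F(V))-\alpha F_z(V)(\Delta_\mu+1)V+\alpha F_{\bar z}(V)(\Delta_\mu+1)\overline V\Big).
\end{equation}
Hence $w_0=0$, and $w_1=\P w_1$ solves $\mathcal Lw_1=0$ with flat data. So $w_1$ is flat and belongs to $\CC_0$. The same is then true of $(1-\P)w_2$, and
\[
\mathcal L\P w_2=\alpha\P F''(V_0)(V_1,w_1)+\text{flat terms}.
\]
The right hand side is in $\CC_0$.

We claim that it has no $\pm\mathbf e_2$ component. Factor $e^{-i\theta/2}$ out of $V_0$, $V_1$ and $w_1$, using the gauge invariance of $F$. Then $V_0$ becomes independent of $\theta$. The non-flat part of $V_1$ oscillates like $e^{-4i\theta/2}$, and the modes of $w_1$ like $e^{-i(k_1^2-1)\theta/2}$. A component on $E_{\pm\mathbf e_2}$ would require $k_1^2-1=\pm4$, which has no integer solution. This proves the claim.

The $\pm\mathbf e_2$ components of $w_2$ therefore solve the homogeneous equation, and we compute their initial values. Since $(\Delta_y+1)V_0=0$, the non-flat part of the $\mu^2$ term of \eqref{trace} is
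\[
\tfrac14\big((\Delta_y+1)(A_0v+B_0\bar v)+4A_0v-4B_0\bar v\big),\qquad v=\chi_0e^{i(2y_1+y_2)}.
\]
The first term has no Fourier coefficient at $\pm\mathbf e_2$. Since $(1-\P)w_2$ is flat, we obtain
\[
c_+(0)=\Av(A_0e^{2iy_1})\chi_0,\qquad c_-(0)=-\Av(B_0e^{-2iy_1})\chi_0.
\]
Both averages are real, and the second is nonzero. So $c_+(0)-i\overline{c_-(0)}$ is a nonzero multiple of $\chi_0$. We conclude by \eqref{hyp} and Lemma~\ref{ode}(1).
\end{proof}

\subsection{Proof of Proposition~\ref{unstable}}
Now $\mu$ is a small number and $\tau=\mu^K$. Fix an integer $M\ge11+4K/\nu$. Let $V^M$ and $W^M$ be the sums of the terms of $V$ and $W$ with $j,l\le M$. Put $\varsigma=\mu^{\frac1{2\si}-d}$, so that
\[
\|[G](t)\|_2\lesssim\varsigma\sup|G|
\]
for every profile $G$. Choose $t_*=n\tau$ such that $s_*=\mu t_*$ satisfies
\[
\tfrac12\mu^6\le\tau^2e^{\nu s_*}\le\mu^6.
\]
Then $s_*\lesssim|\log\mu|$.

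\emph{The approximate solutions separate.} For $s\le s_*$, Lemma~\ref{seed} gives
\[
\mu^j\tau^lW_{jl}=O(\mu^{j+3l}|\log\mu|^C),
\]
together with all derivatives. Thus $W^M-V_0=o(1)$. Taylor's formula for $F$ gives $\mathcal R(W^M)=O(\mu^M)$ for $s\le s_*$. The same holds for $V^M$ when $s\le s_*+1$.

Compare $W^M$ with the Taylor expansion of $V^M(s+\mu\tau,\theta+\tau)$. The terms with $l\le1$ cancel. The terms with $l\ge3$, or with $l=2$ and $j\ge3$, are $O(\mu^9|\log\mu|^C)$. Since $\tau^2\le\mu^8$, so are $\mu\tau^2w_1$ and $\mu^2\tau^2(w_2-e^{\nu s}w_*)$. Hence
\[
\big\|[W^M](t_*)-[V^M](t_*+\tau)-\mu^2\tau^2e^{\nu s_*}[w_*](t_*)\big\|_2\lesssim\varsigma\mu^9|\log\mu|^C.
\]
The cross term in $\|[w_*](t_*)\|_2^2$ is $o(\varsigma^2)$ by the Riemann--Lebesgue lemma. So $\|[w_*](t_*)\|_2\gtrsim\varsigma$, and
\begin{equation}\label{sep}
\|[W^M](t_*)-[V^M](t_*+\tau)\|_2\gtrsim\varsigma\mu^8.
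\end{equation}

\emph{The data.} Let $\phi=[V^M](0)$. Since $V^M$ stays away from zero, $N(\tau)\phi$ is also given by a smooth profile, and its derivatives in $\tau$ and $x$ are $O(\varsigma)$ in $L^2$. Taylor's formula, first in $\tau$ and then in $\mu$, gives
\[
\|S(\tau)N(\tau)\phi-[W^M](0)\|_2\lesssim\varsigma\mu^M.
\]
We also have $\|\phi\|_\Sigma+\|S(\tau)N(\tau)\phi\|_\Sigma\lesssim\varsigma\mu^{-2}$. If $h=0$, we take $\phi_1=\phi$ and $\phi_2=S(\tau)N(\tau)\phi$.

If $0<h\le\mu$, let $P_h$ be the multiplier $\chi(h\xi)$, and set
\[
\phi_1=P_h\phi,\qquad z=N(\tau)\phi_1-P_hN(\tau)\phi.
\]
All derivatives of $\phi$ and $N(\tau)\phi$ are $O(\mu^{-2d-4}\<x\>^{-d-2})$. The kernel of $P_h$ has integral $1$ and vanishing higher moments, and $N(\tau)$ is Lipschitz on bounded sets. Therefore, for every $p$,
\[
|z(x)|\lesssim_ph^p\mu^{-2d-4}\<x\>^{-d-2}.
\]
Define $z^\sharp$ by extending the Fourier transform of $I_hz$ periodically and multiplying it by $\tilde\chi(h\xi)$, where $\tilde\chi\in C_c^\infty$ equals $1$ on $[-\pi,\pi]^d$. Then $\Pi_hz^\sharp=I_hz$ and $\|z^\sharp\|_\Sigma\lesssim h^{-1}\|\<x\>z\|_{2,h}$. Set
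\[
\phi_2=S(\tau)\big(P_hN(\tau)\phi+z^\sharp\big).
\]
Then $\Pi_h\phi_2=S(\tau)I_hN(\tau)\Pi_h\phi_1$. The differences $\phi_1-\phi$ and $\phi_2-S(\tau)N(\tau)\phi$ are $O(\mu^p)$ in $\Sigma$ for every $p$.

\emph{The exact solutions separate.} We apply Lemma~\ref{ws} to $[V^M]$ and to $[W^M]$, with $\Lambda=2\mu$. Since $e^{2s_*}\le\mu^{-4K/\nu}$ and $t_*\lesssim\mu^{-2}$,
\[
\|(u^{\phi_1}-[V^M])(t_*+\tau)\|_2+\|(u^{\phi_2}-[W^M])(t_*)\|_2\lesssim\varsigma\mu^{M-2-4K/\nu}\le\varsigma\mu^9.
\]
Together with \eqref{sep}, this gives, for small $\mu$,
\[
\|u^{\phi_2}(n\tau)-u^{\phi_1}((n+1)\tau)\|_2\ge\varsigma\mu^9,\qquad\|\phi_1\|_\Sigma+\|\phi_2\|_\Sigma\le\varsigma\mu^{-3}.
\]
The proposition holds with $C_0=9+|\frac1{2\si}-d|$.\qed

\section{Conclusion and outlooks}\label{s7}

For $d\ge3$, the split-step Fourier method converges uniformly in time for all short range, energy-subcritical powers. On small balls of $\Sigma$ it has a positive order exactly when $\si\ge2/(d+2)$, under the CFL condition $\tau\le h^2$ if $\si\le\si_*$.

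Several questions are not settled here. For $d\le2$ and $1/d<\si\le\si_*$, we have only the finite time bound of Proposition~\ref{finite}, because the duality argument of Section~\ref{s5} needs $\si\le1/2$. For $d\ge3$ and $2/(d+2)\le\si\le\si_*$, we do not know whether large data enjoy a positive order. This is related to large data scattering in $\Sigma$; see \cite{BGTV,CM}.

Theorem~\ref{T3} concerns the worst case on a ball, and its data depend on $\tau$. It leaves open the rate for a fixed datum, and whether the worst case rate is exactly a power of $|\log\tau|$. Finally, our grid is infinite. Since solutions leave every bounded set, a scheme with finitely many unknowns would need an expanding grid, or a compactification as in \cite{CM}.

\end{document}
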